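\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{oftp}{Organization of this paper}
\newtheorem*{nota}{Notations}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sml}{sim}
\DeclareMathOperator{\diag}{diag}
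\DeclareMathOperator{\N}{N}

\title[Components of odd unitary Shimura varieties]{Connected components of odd unitary Shimura varieties via quadratic characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a hermitian space of odd dimension over an abelian CM field, Oki gave conditions under which the prime-to-$p$ Hecke action on the connected components of the associated Shimura varieties is transitive. He also constructed infinitely many fields for which it is not. We give a short proof of both theorems, valid for every compact open level at $p$. The Hecke orbits are identified with a quotient of a group of norms, and this quotient is detected by one quadratic character. The only arithmetic inputs are class field theory and Dirichlet's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Shimura datum $(G,X)$ gives rise to a tower of complex varieties
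\[
\Sh_K(G,X):=G(\Q)\backslash X\times G(\A_f)/K,
\]
indexed by the compact open subgroups $K$ of $G(\A_f)$ (\cite{Del79}). Fix a prime number $p$ and a compact open subgroup $K_p$ of $G(\Q_p)$, and let the level $K^p\subset G(\A_f^p)$ away from $p$ shrink. Right translation makes $G(\A_f^p)$ act on
\[
\pi_0(\Sh_{K_p}(G,X)):=\varprojlim_{K^p}\pi_0(\Sh_{K^pK_p}(G,X)).
\]
This is the prime-to-$p$ Hecke action, and the question we study is the following.
\begin{itemize}
\item[(T)] Does $\pi_0(\Sh_{K_p}(G,X))$ consist of a single $G(\A_f^p)$-orbit?
\end{itemize}

The question arises in work on the reduction of Shimura varieties modulo $p$; see \cite{HR17}, \cite[\S 9]{HZ20} and the introduction of \cite{Oki21}. The answer is yes when $G$ is unramified at $p$. Oki \cite{Oki21} treated unitary similitude groups in an odd number of variables over abelian CM fields, and showed that both answers occur. The purpose of this paper is to give a simpler proof of his theorems.

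\subsection{Main theorems}

Let $L$ be a CM field with maximal totally real subfield $L^+$, and let $V$ be a non-degenerate $L/L^+$-hermitian space of \emph{odd} dimension. Let $G_V$ be the group of unitary similitudes of $V$ with rational multiplier, and $X_V$ the usual conjugacy class (see Section \ref{sec:groups}). We write (T$_{V,K_p}$) for the question (T) attached to $(G_V,X_V)$ and $K_p$.

\begin{thm}\label{thm:pos}
Let $L$ be a CM field, abelian over $\Q$, which satisfies at least one of the following conditions:
\begin{enumerate}
\item every place of $L^+$ above $p$ splits in $L$;
\item $p$ has odd ramification index in $L^+$;
\item $p$ is odd and $32\nmid[L:\Q]$;
\item $p=2$ and $8\nmid[L:\Q]$.
\end{enumerate}
Then \textup{(T$_{V,K_p}$)} is affirmative for every $V$ and every compact open subgroup $K_p$.
\end{thm}

\begin{thm}\label{thm:neg}
Let $d$ be a positive multiple of $32$ if $p$ is odd, and of $8$ if $p=2$. There are infinitely many CM fields $L$, abelian of degree $d$ over $\Q$, such that \textup{(T$_{V,K_p}$)} is negative for every $V$ and every compact open subgroup $K_p$. More precisely:
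\begin{enumerate}
\item for infinitely many of them, $L/L^+$ is unramified at all places above $p$;
\item if $p=2$ or $p\equiv1\bmod4$, then for infinitely many of them, $L/L^+$ is ramified at all places above $p$.
\end{enumerate}
\end{thm}

These are \cite[Theorems 1.1 and 1.2]{Oki21}, where $K_p$ is a parahoric or a Bruhat--Tits subgroup. Such subgroups are compact and open, and we need no other property of them.

\subsection{The question of Bruhat--Colliot-Th\'el\`ene--Sansuc--Tits}

For a torus $T$ over $\Q$, let $K_T$ be the maximal compact subgroup of $T(\Q_p)$. Let $K_T^\circ\subset K_T$ be the kernel of the Kottwitz map, which is also compact and open. The first of the following questions is recorded in \cite[Remark 8.3]{CS87} and studied in \cite{CS07}; the second is Oki's variant.
\begin{itemize}
\item[(A)] Is $T(\Q_p)$ equal to $T(\Q)K_T$?
\item[(A$^\circ$)] Is $T(\Q_p)$ equal to $T(\Q)K_T^\circ$?
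\end{itemize}
If $\dim_LV=1$, then $G_V$ is the torus
\[
T_L:=\{t\in\Res_{L/\Q}\G_m\mid t\bar t\in\G_m\}.
\]
Our argument therefore also gives \cite[Theorems 1.4 and 1.5]{Oki21}, in the following form.

\begin{thm}\label{thm:torus}
Under the hypotheses of Theorem \ref{thm:pos}, $T_L(\Q)$ is dense in $T_L(\Q_p)$, so that \textup{(A)} and \textup{(A$^\circ$)} are affirmative for $T_L$. For the fields constructed in Theorem \ref{thm:neg}, both questions are negative for $T_L$.
\end{thm}

Oki's proof begins with a local study of $R$-equivalence on $T_L$. It uses coflasque resolutions, a classification of the local Galois groups, and explicit computations of Kottwitz maps. The cases it leaves open are settled by separate global arguments for unramified and for ramified $L/L^+$. The passage to Shimura varieties then uses lattice chains and Deligne's description of $\pi_0$.

We replace all of this by asking for weak approximation itself, which does not depend on the level. Let $\cN\subset\Q^\times$ and $\cN_p\subset\Q_p^\times$ be the subgroups of elements of the form $x\bar x$, with $x$ in $L$ and in $L\otimes\Q_p$ respectively. The Cayley transform shows that the Hecke orbits are parametrized by $\cN_p/\cN\sml(K_p)$, where $\sml$ is the multiplier. If $\cN$ is not dense in $\cN_p$, class field theory provides a quadratic character $\chi$ of $\Gal(L/\Q)$ which accounts for the failure. Once the odd part of the Galois group is removed, every element $g$ with $\chi(g)=-1$ has complex conjugation among its powers. This property excludes all four cases of Theorem \ref{thm:pos}. Conversely, prescribing $\chi$ gives all the fields of Theorem \ref{thm:neg} by one construction.

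\begin{rem}[Earlier work]
Several elementary ingredients come from \cite{Oki21}, and we prove them again in the form we need. They are the reduction to $2$-power degree (Lemma 4.2 there), the local norm groups (Proposition 3.3), the use of quadratic subfields to produce norms (Lemma 4.3), and the determinant formula (Lemma 5.1). Our examples are modelled on his, and the easy direction of Proposition \ref{prop:criterion} below is a form of his Proposition 4.8.

The index of the adelic norms of $T_L$ in the id\`ele class group is studied in \cite{GSY22}. Characters subject to a local condition such as (a) of Proposition \ref{prop:criterion}, imposed at all places, appear in \cite[Theorem 1.1]{LOYY24}. The shape of the Galois group in Lemma \ref{lem:group} was found by R\"ud \cite[Theorem 1.2]{Rud20}, in a cohomological computation of the Tate--Shafarevich group of $T_L$; here it is derived directly.

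Zidani \cite{Zid26} recently gave counterexamples to (A) among coflasque tori split by a biquadratic field. He also showed that (A$^\circ$) is equivalent to weak approximation when the wild inertia is cyclic. For odd $p$, the density in Theorem \ref{thm:torus} thus follows from his result combined with Oki's. None of the results mentioned in this remark is used in our proofs.
\end{rem}

\begin{oftp}
Section \ref{sec:prelim} recalls class field theory and computes the local norm groups. Section \ref{sec:approx} decides when $\cN$ is dense in $\cN_p$ and constructs the examples. Section \ref{sec:shimura} translates these results into the three theorems above.
\end{oftp}

\begin{nota}
\leavevmode
\begin{itemize}
\item The letter $\ell$ denotes a place of $\Q$, possibly $\infty$. The id\`ele group of $\Q$ is $\A^\times$.
\item For a multiplicative abelian group $D$, we write $D^2$ for the subgroup of squares. The group of complex $m$-th roots of unity is $\mu_m$.
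\item In Sections \ref{sec:prelim} and \ref{sec:approx}, the CM field $L$ is abelian over $\Q$. We put $\Gamma:=\Gal(L/\Q)$, and $c\in\Gamma$ is the complex conjugation $x\mapsto\bar x$.
\item The decomposition and inertia groups at $\ell$ are $D_\ell$ and $I_\ell$. Thus $L/L^+$ is split above $p$ if and only if $c\notin D_p$, and unramified above $p$ if and only if $c\notin I_p$.
\end{itemize}
\end{nota}

\section{Preliminaries}\label{sec:prelim}

\subsection{Class field theory}

We use the following standard facts; see \cite[Chapters VI--VIII]{CF67}.
\begin{itemize}
\item[(C1)] For a finite abelian extension $F'/F$ of local fields, the reciprocity map $\rec_{F'/F}\colon F^\times\to\Gal(F'/F)$ is surjective, with kernel $\N_{F'/F}(F'^\times)$. In the non-archimedean case it maps the units onto the inertia group. For an intermediate field $F_1$, one has $\rec_{F'/F_1}=\rec_{F'/F}\circ\N_{F_1/F}$.
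\item[(C2)] For a finite abelian extension $M/\Q$, the product of the local maps $\rec_\ell\colon\Q_\ell^\times\to\Gal(M/\Q)$ is trivial on $\Q^\times$. Every continuous character of order $2$ of $\A^\times/\Q^\times$ arises in this way from a quadratic field.
\item[(C3)] (Hasse) In a quadratic extension of number fields, an element which is a norm at every place is a norm.
\item[(C4)] (Dirichlet) Every invertible residue class contains infinitely many primes. Equivalently, for $M/\Q$ finite abelian, every element of $\Gal(M/\Q)$ is the Frobenius of infinitely many unramified primes.
\end{itemize}
For a character $\chi$ of $\Gal(M/\Q)$, we put $\chi_\ell:=\chi\circ\rec_\ell$.

\subsection{Groups of norms}

For any CM field $L$, set
\[
\cN:=\Q^\times\cap\{x\bar x\mid x\in L\},\qquad
\cN_\ell:=\Q_\ell^\times\cap\{x\bar x\mid x\in L\otimes_\Q\Q_\ell\}.
\]
These groups contain all squares. Since $\Q_\ell^{\times2}$ is open and $\Q^{\times2}$ is dense in it, $\cN_\ell$ is open in $\Q_\ell^\times$, and the closure of $\cN$ in $\Q_p^\times$ is $\cN\Q_p^{\times2}$.

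\begin{lem}\label{lem:odd}
Let $L_0$ be the largest subfield of $L$ of $2$-power degree. Then $L_0$ is a CM field with the same groups $\cN$ and $\cN_p$ as $L$. Moreover, $L_0/L_0^+$ is split (resp.\ unramified) above $p$ if and only if $L/L^+$ is.
\end{lem}

\begin{proof}
The Galois, decomposition and inertia groups of $L_0$ are identified with the $2$-parts of those of $L$, and $c$ has order $2$. This proves everything except the equality of the norm groups. Put $e:=[L:L_0]$, which is odd. If $a=x\bar x$ lies in $\cN$ or $\cN_p$, then $a=y\bar y$ for $y=\N_{L/L_0}(x)/a^{(e-1)/2}$. The opposite inclusions are clear.
\end{proof}

\begin{lem}\label{lem:local}
Assume that $\Gamma$ is a $2$-group. Then
\[
\cN_\ell=
\begin{cases}
\rec_\ell^{-1}(D_\ell^2)&\text{if $D_\ell$ is cyclic and contains $c$,}\\
\Q_\ell^\times&\text{otherwise.}
\end{cases}
\]
\end{lem}

\begin{proof}
If $c\notin D_\ell$, then $L/L^+$ is split above $\ell$ and every element is a norm. Suppose $c\in D_\ell$. Let $w\mid\ell$ be any place of $L$, and $v$ the place of $L^+$ below it. Then $[L_v^+:\Q_\ell]=|D_\ell|/2$, so (C1) gives
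\[
\rec_{L_w/L_v^+}(a)=\rec_\ell(a)^{|D_\ell|/2}\qquad(a\in\Q_\ell^\times).
\]
As $D_\ell$ is a non-trivial $2$-group, the right side differs from $1$ exactly when $\rec_\ell(a)$ generates $D_\ell$. Hence $a\in\cN_\ell$ if and only if $\rec_\ell(a)$ does not generate $D_\ell$, which is the assertion.
\end{proof}

\section{Approximation of local norms}\label{sec:approx}

\subsection{General theory}

In this subsection, $\Gamma$ is a $2$-group.

\begin{prop}\label{prop:criterion}
The group $\cN$ fails to be dense in $\cN_p$ if and only if there is a character $\chi\colon\Gamma\to\{\pm1\}$ such that:
\begin{itemize}
\item[\textup{(a)}] for every place $\ell\neq p$ with $\chi(D_\ell)\neq1$, the group $D_\ell$ is cyclic and contains $c$;
\item[\textup{(b)}] $\chi(D_p)\neq1$, and $D_p$ is not cyclic.
\end{itemize}
For any such $\chi$, we have $\cN_p=\Q_p^\times$ and $\chi_p(\cN)=1$.
\end{prop}

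Note that (a), applied to an unramified prime $\ell\neq p$ with Frobenius $g$, gives
\begin{equation}\label{eq:star}
\chi(g)=-1\ \Longrightarrow\ c\in\langle g\rangle\qquad(g\in\Gamma).
\end{equation}

\begin{proof}
Suppose that $\chi$ exists. By (a) and Lemma \ref{lem:local}, we have $\chi_\ell(\cN_\ell)=1$ for all $\ell\neq p$. Hence $\chi_p(\cN)=1$ by (C2). By (b) and Lemma \ref{lem:local}, we have $\cN_p=\Q_p^\times$, and $\chi_p$ is non-trivial on this group. So $\cN$ is not dense in it.

Conversely, let $b\in\cN_p\setminus\cN\Q_p^{\times2}$, and view $b$ as an id\`ele with component $1$ away from $p$. Put
\[
W:=\{x\in\A^\times\mid x_p\in\Q_p^{\times2},\ \ x_\ell\in\cN_\ell\text{ for all }\ell\neq p\}.
\]
This subgroup contains all squares. It is open, because $\Z_\ell^\times\subset\cN_\ell$ for unramified $\ell$ by Lemma \ref{lem:local}. Thus $\A^\times/\Q^\times W$ is a discrete $\mathbb F_2$-vector space. The class of $b$ in it is non-zero. Indeed, if $b\in aW$ with $a\in\Q^\times$, then $a\in\cN_\ell$ for $\ell\neq p$, and $a\in b\,\Q_p^{\times2}\subset\cN_p$. Then $a\in\cN$ by (C3), contrary to the choice of $b$.

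By (C2), there is therefore a quadratic field $E$ whose character $\chi$ satisfies
\begin{equation}\label{eq:chi}
\chi_p(b)=-1,\qquad\chi_\ell(\cN_\ell)=1\quad(\ell\neq p).
\end{equation}
A prime $\ell\neq p$ which splits completely in $L$ has $\cN_\ell=\Q_\ell^\times$, so it splits in $E$. Applying (C4) to $LE$, we get $E\subset L$. Hence $\chi$ is a character of $\Gamma$.

If $\ell\neq p$ and $\chi(D_\ell)\neq1$, then $\cN_\ell\neq\Q_\ell^\times$ by \eqref{eq:chi}, and Lemma \ref{lem:local} gives (a). The element $g:=\rec_p(b)$ of $D_p$ has $\chi(g)=-1$. Hence $g\notin D_p^2$, and $c\in D_p$ by \eqref{eq:star}. Since $b\in\cN_p$, Lemma \ref{lem:local} shows that $D_p$ is not cyclic. This is (b).
\end{proof}

\begin{lem}\label{lem:group}
Let $\chi\colon\Gamma\to\{\pm1\}$ be a character satisfying \eqref{eq:star}. Let $g\in\Gamma$ have $\chi(g)=-1$, and let $k$ be its order. Then $c=g^{k/2}$, and $\Gamma=\langle g\rangle\times H$ for a subgroup $H\subset\Ker\chi$ of exponent dividing $k/2$.
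\end{lem}

\begin{proof}
The first claim is \eqref{eq:star}. Let $H$ be the kernel of any character $\Gamma\to\C^\times$ which sends $c$ to $-1$. Since $c\notin H$, we have $\langle g\rangle\cap H=1$, and \eqref{eq:star} gives $H\subset\Ker\chi$. So $\chi$ factors through the cyclic $2$-group $\Gamma/H$, and $\chi(g)=-1$ means that $g$ generates it. Thus $\Gamma=\langle g\rangle\times H$.

For $h\in H$ we have $\chi(gh)=-1$, so $(gh)^j=c$ for some $j$. Then $g^j=c$ and $h^j=1$. The first equality makes $j$ an odd multiple of $k/2$, and the second then gives $h^{k/2}=1$.
\end{proof}

\subsection{Proof of the affirmative theorem}

\begin{thm}\label{thm:dense}
If $L$ satisfies one of the conditions \textup{(i)--(iv)} of Theorem \ref{thm:pos}, then $\cN$ is dense in $\cN_p$.
\end{thm}

\begin{proof}
Each of the four conditions passes to the field $L_0$ of Lemma \ref{lem:odd}, so we may assume that $\Gamma$ is a $2$-group. Suppose that $\cN$ is not dense in $\cN_p$, and take $\chi$ as in Proposition \ref{prop:criterion}. Apply Lemma \ref{lem:group} to an element $g\in D_p$ with $\chi(g)=-1$. We obtain
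\[
\Gamma=\langle g\rangle\times H,\qquad D_p=\langle g\rangle\times H_p,\qquad H_p:=H\cap D_p.
\]
As $D_p$ is not cyclic, $H_p\neq1$. Since $H$ is killed by $k/2$, it follows that $k\geq4$. We now contradict each condition.

(i): We have $c=g^{k/2}\in D_p$, so $L/L^+$ is not split above $p$.

(ii): The decomposition group of $p$ in $L^+$ is $D_p/\langle c\rangle\cong\Z/(k/2)\times H_p$, which is not cyclic. So $p$ ramifies in $L^+$, and its ramification index, a power of $2$, is even.

(iv): We have $[L:\Q]=k|H|\geq8$.

(iii): Here $p$ is odd and $|\Gamma|\leq16$. An element of order $4$ in $H$ would force $k\geq8$ and $|\Gamma|\geq32$. Hence $H^2=1$, and the fixed field $M$ of $g^2$ is a compositum of quadratic fields. It is real, because $c\in\langle g^2\rangle$. So every $m\in\Q^\times$ with $\sqrt m\in M$ is equal to $\sqrt m\cdot\overline{\sqrt m}$ and lies in $\cN$.

The decomposition group of $p$ in $M$ is $\Z/2\times H_p$, of order at least $4$. By Kummer theory, these numbers $m$ represent at least four classes in $\Q_p^\times/\Q_p^{\times2}$. For odd $p$ there are only four classes. Therefore $\cN\Q_p^{\times2}=\Q_p^\times$, contrary to our assumption.
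\end{proof}

\subsection{Construction of negative examples}

We regard a Dirichlet character modulo $m$ as a character of $\Gal(\Q(\zeta_m)/\Q)=(\Z/m)^\times$. Complex conjugation is $-1$, the Frobenius at $\ell\nmid m$ is $\ell$, and the inertia group at $\ell$ is the factor belonging to the $\ell$-part of $m$. For a prime number $m$, let $\eps_m$ be the character of $\Q(\sqrt m)$; it is even.

\begin{thm}\label{thm:examples}
Let $d$ be as in Theorem \ref{thm:neg}. There are infinitely many abelian CM fields $L$ of degree $d$, with $L/L^+$ unramified above $p$, such that
\begin{equation}\label{eq:even}
\cN_p=\Q_p^\times\quad\text{and}\quad\ord_p(\cN)\subset2\Z.
\end{equation}
If $p=2$ or $p\equiv1\bmod4$, the same holds with ``ramified'' in place of ``unramified''.
\end{thm}

\begin{proof}
By Lemma \ref{lem:odd}, we may take the compositum with a fixed cyclic field of any odd degree. So we may assume that $d$ is a power of $2$. Put $k:=4$ if $p=2$ and $k:=8$ if $p$ is odd, and write $d=k\cdot(k/2)\cdot2^s$ with $s\geq0$.

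\textbf{Step 1. Auxiliary characters.}
Define a prime $r$ and a character $\eta$ as follows.
\begin{itemize}
\item If $p=2$, put $r:=3$ and $\eta:=\eps_3$.
\item If $p$ is odd, take a prime $r\equiv1\bmod8p$ and a character $\rho$ of order $4$ modulo $r$, and put $\eta:=\rho\eps_p$. Here $\rho$ is even since $8\mid r-1$, and $\rho^2=\eps_r$ is trivial on the decomposition group at $p$ since $r\equiv1\bmod p$.
\end{itemize}
In both cases $\eta$ is even and unramified outside $2pr$. It has order $k/2$, and so does its restriction to the inertia group at $r$. Its restriction to the decomposition group at $p$ is \emph{ramified and of order $2$}. Choose also distinct primes $r_1,\dots,r_s\equiv1\bmod4$ not dividing $pr$.

Next we choose a character $\lambda$, which will govern the ramification of $L/L^+$.
\begin{itemize}
\item For the unramified examples, put $\lambda:=1$.
\item For the ramified examples with $p=2$, put $\lambda:=\eps_2$.
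\item For the ramified examples with $p\equiv1\bmod4$, take a character of order $4$ modulo $p$. If it is odd, multiply it by the non-trivial character modulo $4$. Call the result $\lambda$.
\end{itemize}
In all cases $\lambda$ is even, unramified outside $2p$, and satisfies $\lambda^{k/2}=1$.

\textbf{Step 2. The field.}
By (C4) and the Chinese remainder theorem, there are infinitely many primes $q$ with
\[
q\equiv k+1\bmod2k,\qquad q\equiv1\bmod r_1\cdots r_s,\qquad
\begin{cases}
q\equiv1\bmod3&\text{if }p=2,\\
\left(\frac qp\right)=\rho(q)=-1&\text{if $p$ is odd.}
\end{cases}
\]
Such a prime has two properties.
\begin{itemize}
\item[(1)] The prime $p$ is inert in $\Q(\sqrt q)$, and every other prime dividing $2rr_1\cdots r_s$ splits in it.
\item[(2)] We have $\eta(q)=\eps_{r_1}(q)=\dots=\eps_{r_s}(q)=1$.
\end{itemize}
For the $r_i$, both are clear. For $p=2$, use $q\equiv5\bmod8$ and $q\equiv1\bmod12$. For odd $p$, use $q\equiv1\bmod8$, $\left(\frac qr\right)=\rho(q)^2=1$ and $\eps_p(q)=\left(\frac qp\right)=-1$.

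Let $\psi_0$ be a character of order $k$ modulo $q$. It is odd, because $(q-1)/k$ is odd. Put $\psi:=\psi_0\lambda$, an odd character with $\psi^{k/2}=\eps_q$. Let $L$ be the abelian field cut out by $\psi,\eta,\eps_{r_1},\dots,\eps_{r_s}$. These characters define an injection
\[
\Gamma\longrightarrow\mu_k\times\mu_{k/2}\times\mu_2^{\,s}.
\]
It is bijective, since $I_q,I_r,I_{r_1},\dots,I_{r_s}$ map onto the successive factors. Complex conjugation is $c=(-1,1,\dots,1)$, so $L$ is a CM field of degree $d$. Different primes $q$ give different fields, as $q$ is the only ramified prime not dividing $2prr_1\cdots r_s$.

\textbf{Step 3. Proof of \eqref{eq:even}.}
We check the conditions of Proposition \ref{prop:criterion} for $\chi:=\eps_q=\psi^{k/2}$. Let $\ell\neq p$, and suppose that $\chi(g)=-1$ for some $g\in D_\ell$. Then $g^{k/2}=(-1,1,\dots,1)=c$, so $c\in D_\ell$. As $\chi$ is even, $\ell$ is finite. By (1), either $\ell$ is unramified in $L$ or $\ell=q$. In the latter case $D_\ell$ lies in the factor $\mu_k$, by (2). So $D_\ell$ is cyclic in either case, which proves (a).

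By (1), the restriction $\chi|_{D_p}$ is unramified of order $2$, whereas $\eta|_{D_p}$ is ramified of order $2$. A cyclic group has at most one character of order $2$, so (b) holds. Since $\chi_p(a)=(-1)^{\ord_p(a)}$, the proposition gives \eqref{eq:even}.

\textbf{Step 4. Ramification.}
If $\lambda=1$, then $\psi(I_p)=1$ and $\psi(c)=-1$, so $c\notin I_p$. Suppose $\lambda\neq1$; recall that the $\eps_{r_i}$ are trivial on $I_p$. If $p$ is odd, take $\tau\in I_p$ with $\psi(\tau)$ of order $4$. Then $\eta(\tau)^2=1$, so $\tau^2=c$. If $p=2$, take $\tau\in I_2$ corresponding to $5\in(\Z/8)^\times$. Then $\psi(\tau)=\eps_2(5)=-1$, and $\eta(\tau)=1$ because $\eta$ has conductor $12$. So $\tau=c$. In both cases $c\in I_p$.
\end{proof}

For instance, $p=2$, $d=8$, $q=13$ and $\lambda=1$ give the compositum of $\Q(\sqrt3)$ and the quartic subfield of $\Q(\zeta_{13})$.

\section{Connected components of unitary Shimura varieties}\label{sec:shimura}

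\subsection{Unitary similitude groups}\label{sec:groups}

Let $L$ be any CM field, and $V$ a non-degenerate $L/L^+$-hermitian space of odd dimension $n$. Write $g\mapsto g^*$ for the adjoint involution. For a $\Q$-algebra $R$, put
\[
G_V(R):=\{g\in\GL_{L\otimes R}(V\otimes R)\mid g^*g\in R^\times\},\qquad\sml(g):=g^*g.
\]
We abbreviate $G:=G_V$, and let $U:=\Ker(\sml)$ be the unitary group. Fix a CM type $S$ of $L$, and let $(a_\varphi,b_\varphi)$ be the signature of $V$ at $\varphi\in S$. Then $X_V$ is the $G(\R)$-conjugacy class of
\[
\C^\times\to G(\R),\qquad z\mapsto\bigl(\diag(z^{(a_\varphi)},\bar z^{(b_\varphi)})\bigr)_{\varphi\in S},
\]
written in orthogonal bases adapted to the signatures.

\begin{lem}\label{lem:sim}
We have $\sml(G(\Q))=\cN$, and $\sml(G(\Q_\ell))=\cN_\ell$ for every place $\ell$.
\end{lem}

\begin{proof}
A scalar $x$ has multiplier $x\bar x$. Conversely, if $g^*g=a$, then $\det(g)\overline{\det(g)}=a^n$. Hence $a=x\bar x$ for $x=\det(g)/a^{(n-1)/2}$.
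\end{proof}

The next lemma is classical; it is proved with the Cayley transform.

\begin{lem}\label{lem:cayley}
The group $U(\Q)$ is dense in $U(\Q_p)$.
\end{lem}

\begin{proof}
Let $u\in U(\Q_p)$. The endomorphism $z+u$ is invertible for all but finitely many $z\in L$, and infinitely many $z\in L$ satisfy $z\bar z=1$. After dividing $u$ by such a scalar $z\in U(\Q)$, we may assume that $1+u$ is invertible. Then $x:=(1-u)(1+u)^{-1}$ satisfies
\[
x^*=-x,\qquad u=(1-x)(1+x)^{-1}.
\]
The equation $x^*=-x$ is linear and defined over $\Q$, so $x$ is a limit of rational solutions $x_i$. For large $i$, the elements $(1-x_i)(1+x_i)^{-1}$ are defined and lie in $U(\Q)$, and they converge to $u$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{thm}\label{thm:orbits}
For every compact open subgroup $K_p$ of $G(\Q_p)$, there are bijections
\[
\pi_0(\Sh_{K_p}(G,X_V))/G(\A_f^p)\ \cong\ G(\Q)\backslash G(\Q_p)/K_p\ \cong\ \cN_p/\cN\sml(K_p).
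\]
\end{thm}

\begin{proof}
Since $\cN_\infty=\R_{>0}$, Lemma \ref{lem:sim} gives $G(\R)=\R_{>0}\cdot U(\R)$. The group $U(\R)=\prod_\varphi\mathrm U(a_\varphi,b_\varphi)$ is connected. Hence $X_V$ is connected, and
\[
\Pi:=\pi_0(\Sh_{K_p}(G,X_V))=\varprojlim_{K^p}G(\Q)\backslash G(\A_f)/K^pK_p.
\]
The natural equivariant map $G(\A_f)\to\Pi$ is surjective. Indeed, let $(y_{K^p})\in\Pi$, fix a level $K_0^p$, and let $g$ represent $y_{K_0^p}$. For $K^p\subset K_0^p$, the elements of $gK_0^p$ which represent $y_{K^p}$ form a non-empty compact set. These sets decrease with $K^p$, so they have a common point.

Projection to the $p$-component gives a $G(\A_f^p)$-invariant surjection from $\Pi$ to $G(\Q)\backslash G(\Q_p)/K_p$. If $g,g'\in G(\A_f)$ have the same image, then $g'\in G(\Q)\,g\,K_p\,G(\A_f^p)$. So the fibres are the orbits, which proves the first bijection.

The second map is induced by $\sml$, and is well defined and surjective by Lemma \ref{lem:sim}. Let $g,g'\in G(\Q_p)$ have the same image. Changing $g$ within its double coset, we may assume $g'=ug$ with $u\in U(\Q_p)$. By Lemma \ref{lem:cayley}, the neighbourhood $ugK_pg^{-1}$ of $u$ contains some $\gamma\in U(\Q)$. Then $g'\in\gamma gK_p$, which proves injectivity.
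\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
The group $\sml(K_p)$ is open in $\Q_p^\times$, since it contains the squares of the scalars in $K_p\cap\Q_p^\times$. By Theorem \ref{thm:dense}, we get $\cN\sml(K_p)=\cN_p$. Now apply Theorem \ref{thm:orbits}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
Take $L$ as in Theorem \ref{thm:examples}. Since $K_p$ is compact, $\sml(K_p)\subset\Z_p^\times$. By \eqref{eq:even}, the element $p$ lies in $\cN_p$ but not in $\cN\sml(K_p)$. So there is more than one orbit, by Theorem \ref{thm:orbits}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Take $n=1$, so that $G=T_L$. By the first bijection of Theorem \ref{thm:orbits}, the equality $T_L(\Q)K_p=T_L(\Q_p)$ holds for every compact open $K_p$ in the situation of Theorem \ref{thm:pos}, and for none in that of Theorem \ref{thm:neg}. The compact open subgroups form a basis of neighbourhoods of $1$ and include $K_T$ and $K_T^\circ$, so the assertions follow.
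\end{proof}

\begin{rem}
For abelian $L$ there are never more than two orbits. To see this, assume that $\Gamma$ is a $2$-group and that $\cN$ is not dense in $\cN_p$. By Lemma \ref{lem:group}, the character $\chi$ of Proposition \ref{prop:criterion} is unique: its kernel is $\{x\mid x^{k/2}=1\}$, where $k$ is the exponent of $\Gamma$. Then \eqref{eq:chi} shows that the closure of $\cN$ is exactly $\Ker\chi_p$. Hence there are two orbits if $\chi_p(\sml(K_p))=1$, and one otherwise.
\end{rem}

\end{document}
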